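\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{claim}[thm]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Convex domination and concentration for random zeros]{Convex domination and concentration for zeros of Gaussian analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

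\begin{abstract}
We prove that the number of zeros of any Gaussian Taylor series in a disk centered at the origin is dominated, in the convex order, by a random index chosen with probability proportional to the variance of the corresponding term. This gives sharp bounds for all absolute central moments and for the Laplace transform. The principle extends to general Gaussian analytic functions in Jordan domains, to winding numbers of Gaussian loops, and to non-Gaussian series with uniform phases. We also prove a Bernstein inequality, governed by the maximal term of the covariance function, which detects the smaller fluctuations of non-lacunary series. Neither result requires regular coefficients or an exceptional set of radii.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Littlewood and Offord \cite{LO} that the zeros of a random Taylor series closely follow the moduli of its coefficients. For Gaussian coefficients, the mean and the variance of the number of zeros in a disk are given by explicit formulas (see \cite{HKPV,Kahane}). Finer information on its distribution is available mostly for a few invariant models. In this paper we obtain such information for arbitrary coefficients.

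Let $\{a_j\}_{j\ge0}$ be non-negative numbers, not all zero, such that $\sum a_jz^j$ has radius of convergence $R\in(0,\infty]$. Put
\begin{equation}\label{eq:f}
f(z)=\sum_{j\ge0}\xi_ja_jz^j,\qquad G(z)=\sum_{j\ge0}a_j^2z^j,
\end{equation}
where the $\xi_j$ are independent standard complex Gaussians. Polynomials are allowed. For $0<r<R$ we write $n_f(r)$ for the number of zeros of $f$ in $\{|z|\le r\}$, counted with multiplicity. Following Rosenbloom \cite{Ros}, we attach to the covariance function $G$ the random index $X_r$ with law
\[
\Pp[X_r=j]=p_j(r)\coloneqq\frac{a_j^2r^{2j}}{G(r^2)},\qquad j\ge0 .
\]
In Hayman's notation $a(r)=rG'(r)/G(r)$ and $b(r)=ra'(r)$, its mean is $a(r^2)$ and its variance is $b(r^2)$. The Edelman--Kostlan formula and a theorem of Kiro and Nishry \cite{KN} therefore say that
\begin{equation}\label{eq:known}
\E\,n_f(r)=\E X_r,\qquad \Var n_f(r)\le\Var X_r .
\end{equation}
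We show that these are two instances of one comparison between the laws of $n_f(r)$ and $X_r$.

For integrable random variables, we write $Y\preceq Z$ if $\E\,\Phi(Y)\le\E\,\Phi(Z)$ for every convex $\Phi:\R\to\R$. This relation is called the \emph{convex order}.

\begin{thm}\label{thm:main}
For every Gaussian Taylor series $f$ and every $0<r<R$,
\[
n_f(r)\preceq X_r .
\]
If at most two of the $a_j$ are non-zero, then $n_f(r)$ and $X_r$ have the same law. Otherwise $\E\,\Phi(n_f(r))<\E\,\Phi(X_r)$ for every strictly convex $\Phi$ with $\E\,\Phi(X_r)<\infty$.
\end{thm}

\begin{rem}
By Strassen's theorem \cite{Str}, an equivalent form of the domination is that the two variables can be coupled so that $\E[X_r\mid f]=n_f(r)$.
\end{rem}

\begin{cor}\label{cor:moments}
For all $0<r<R$, $p\ge1$ and $s>0$,
\[
\E\,|n_f(r)-a(r^2)|^p\le\sum_{j\ge0}|j-a(r^2)|^p\,p_j(r),\qquad
\E\,s^{n_f(r)}\le\frac{G(sr^2)}{G(r^2)},
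\]
where a divergent series is read as $+\infty$.
\end{cor}

\subsection{Concentration and the maximal term}

It is shown in \cite{KN} that the variance has order $b$ for certain lacunary series, and order $\sqrt b$ for admissible ones. Our second result accounts for this difference at the level of tail probabilities. The relevant parameter is a weighted ratio of the maximal term of $G$ to its sum.

\begin{thm}\label{thm:bern}
There is an absolute constant $c>0$ with the following property. Let $f$ be any Gaussian Taylor series, let $0<r<R$, and choose $\sigma>0$ so that $\E\exp(|X_r-a(r^2)|/\sigma)\le2$. Put
\[
\kappa=\max_{j\ge0}\,p_j(r)\,e^{|j-a(r^2)|/\sigma}.
\]
Then for all $x>0$,
\[
\Pp\big[|n_f(r)-a(r^2)|\ge x\sigma\big]\le2\exp\Big(-\frac c\kappa\min\{x^2,x\}\Big).
\]
\end{thm}

\begin{rem}
Every sufficiently large $\sigma$ qualifies, and $\kappa\le2$. The bound has the form of Bernstein's inequality for the \emph{average of $1/\kappa$ independent copies} of $X_r$.
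\end{rem}

We call $\{a_j\}$ \emph{log-concave} if its support is an interval and $a_j^2\ge a_{j-1}a_{j+1}$ for all $j\ge 1$.

\begin{cor}\label{cor:logc}
There is an absolute constant $c>0$ such that, for log-concave $\{a_j\}$, all $0<r<R$ and all $t>0$,
\[
\Pp\big[|n_f(r)-a(r^2)|\ge t\big]\le2\exp\bigg(-\frac{c\,t^2}{1+\sqrt{b(r^2)}+t}\bigg).
\]
\end{cor}

By the variance asymptotics of \cite{KN}, the order of the term $\sqrt b$ cannot be reduced.

\subsection{General kernels and non-Gaussian coefficients}

Convex domination does not depend on rotational symmetry. Let $\T$ be the unit circle. A \emph{Gaussian loop} is a series $F(z)=\sum_{j\in\Z}c_jz^j$, $z\in\T$, such that every finite linear combination of the $c_j$ is a multiple of a standard complex Gaussian, and $\sum|j|\,(\E|c_j|^2)^{1/2}<\infty$. The coefficients may be correlated.

\begin{thm}\label{thm:loop}
Let $F$ be a Gaussian loop with $\E|F(z)|^2=1$ for all $z\in\T$. Then its winding number about the origin satisfies
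\[
\wind F\preceq X,\qquad\text{where}\quad\Pp[X=j]=\E|c_j|^2,\quad j\in\Z .
\]
\end{thm}

\begin{cor}\label{cor:gaf}
Let $D$ be a Jordan domain with analytic boundary. Let $f$ be any centered Gaussian analytic function in a neighborhood of $\overline D$ whose covariance kernel satisfies $K(z,z)>0$ on $\partial D$. Let $\varphi:\D\to D$ be conformal, and let $O$ be the outer function with $|O|^2=K(\varphi,\varphi)$ on $\T$. Then the number of zeros of $f$ in $D$ satisfies $n_f(D)\preceq X$, where $\Pp[X=j]$ is the coefficient of $(z\bar w)^j$ in
\[
\frac{K(\varphi(z),\varphi(w))}{O(z)\overline{O(w)}} .
\]
Moreover, if $\rho(z)=\frac1{4\pi}\Delta\log K(z,z)$ is the mean density of zeros, then
\begin{equation}\label{eq:length}
\Var n_f(D)\le\frac1{4\pi}\Big(\int_{\partial D}\sqrt{\rho(z)}\,|\dd z|\Big)^2 .
\end{equation}
\end{cor}

For the series \eqref{eq:f} and $D=r\D$, the right side of \eqref{eq:length} is $b(r^2)$. In another direction, we may keep the symmetry and drop the Gaussian law.

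\begin{thm}\label{thm:stein}
Let $f(z)=\sum_{j\ge0}\omega_j\alpha_jz^j$, where the $\omega_j$ are independent and uniform on $\T$, and $\{\alpha_j\}$ is any random non-negative sequence independent of them. Suppose that almost surely at least three of the $\alpha_j$ are non-zero and the radius of convergence exceeds $r>0$. Put
\[
w_j=\Pp\big[\,\alpha_jr^j>|f(r)-\omega_j\alpha_jr^j|\,\big].
\]
Then $\sum w_j=1$, $\E\,n_f(r)=\sum jw_j$, and $\E\,\Phi(n_f(r))\le\sum\Phi(j)w_j$ for every convex $\Phi\ge0$.
\end{thm}

\begin{rem}
This covers Steinhaus series, and it needs no moment assumptions. In the Gaussian case $w_j=p_j(r)$.
\end{rem}

\subsection{Background and related results}

The closest earlier work is \cite{KN}. There the inequality in \eqref{eq:known} is derived from an integral formula for the variance by means of a Gram determinant, an argument specific to the second moment. Sodin \cite{Sodin}, following Offord, proved an exponential deviation bound for smooth linear statistics of arbitrary Gaussian analytic functions. That bound does not improve when distant values of the function decorrelate, which is the effect measured by $\kappa$. Nazarov, Nishry and Sodin \cite{NNS} obtained almost sure estimates for Rademacher series with arbitrary coefficients.

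More is known for special kernels. Peres and Vir\'ag \cite{PV} found the law of $n_f(r)$ for $G(z)=1/(1-z)$. Limit theorems were proved by Buckley and Nishry \cite{BN} for the hyperbolic family, and recently by Zhu and Guo \cite{ZG} for a Laurent series in an annulus. For $G(z)=e^z$, Nazarov, Sodin and Volberg \cite{NSV} established the Jancovici--Lebowitz--Manificat law for large fluctuations; we compare it with Corollary \ref{cor:logc} in Section \ref{sec:ex}. Buckley and Feldheim \cite{BF} studied the variance and asymptotic normality of the winding of stationary Gaussian processes.

Several of our tools are classical. Bounding products of roots through Jensen's formula goes back to Hadamard, Ostrowski and P\'olya (see \cite{AGS}). Exploiting subharmonicity in an auxiliary parameter is familiar from Herman's work on Lyapunov exponents \cite{Herman}. The weights $w_j$ appear in Weyl's formula for mean motion \cite{Weyl}, and as derivatives of the Ronkin function in \cite{PR}. The proof of Theorem \ref{thm:bern} uses a Gaussian Brascamp--Lieb inequality of the type found in \cite{KLS,CDP}. The main new steps are the deterministic Proposition \ref{prop:key} and the quadratic variation estimate of Claim \ref{clm:qv}.

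\section{Definitions and Preliminaries}

The letters $c,C$ denote positive absolute constants, which may change from line to line, and $\xi$ is a standard complex Gaussian. We write $x_+=\max\{x,0\}$ and
\[
m(P)=\frac1{2\pi}\int_0^{2\pi}\log|P(e^{i\theta})|\,\dd\theta .
\]

\subsection{Laurent polynomials}

A non-zero Laurent polynomial can be written as
\begin{equation}\label{eq:factor}
P(z)=\beta z^{j_0}\prod_{l=1}^d(z-z_l),\qquad0<|z_1|\le\dots\le|z_d| .
\end{equation}
Put $\nu(P)=j_0+\#\{l:|z_l|\le1\}$. If $P$ has no zeros on $\T$, then $\nu(P)=\wind P$. For real $x$, Jensen's formula reads
\begin{equation}\label{eq:jensen}
m\big(P(e^x\,\cdot)\big)=\log|\beta|+j_0x+\sum_{l=1}^d\max\{x,\log|z_l|\}.
\end{equation}

\subsection{Passing to the limit}

A Gaussian loop $F$ is almost surely $C^1$. If it has unit variance, then almost surely it has no zeros. Indeed, if $F$ has a zero and $\max|F'|\le T$, then $|F|\le\pi T/N$ at some $N$-th root of unity. This has probability at most $\pi^2T^2/N$, and $N$ is arbitrary. Thus $\wind F$ is well defined, and it is unchanged by sufficiently small uniform perturbations.

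\begin{lem}\label{lem:limit}
Let $Y_N\preceq Z_N$, and let $Y_N\to Y$ almost surely. Suppose that $Z_N$ and $Z$ are integrable and integer valued, and that
\[
\sum_j(1+|j|)\,\big|\Pp[Z_N=j]-\Pp[Z=j]\big|\to0 .
\]
Then $Y\preceq Z$.
\end{lem}

\begin{proof}
For Lipschitz $\Phi$ we have $\E\,\Phi(Z_N)\to\E\,\Phi(Z)$. In particular
\[
\limsup_N\E(|Y_N|-T)_+\le\E(|Z|-T)_+\qquad\text{for all }T>0,
\]
so the $Y_N$ are uniformly integrable. Hence $\E\,\Phi(Y)\le\E\,\Phi(Z)$ for Lipschitz convex $\Phi$. Every convex function is an increasing limit of such functions.
\end{proof}

\section{A deterministic inequality}

Fix a convex function $\Phi:\R\to\R$. Given a non-zero Laurent polynomial $P(z)=\sum c_jz^j$, we consider the holomorphic family
\[
P_\zeta(z)=\sum_jc_je^{-\zeta\Phi(j)}z^j,\qquad\zeta\in\C .
\]
For imaginary $\zeta$ only the phases of the coefficients change.

\begin{prop}\label{prop:key}
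For every $s>0$,
\begin{equation}\label{eq:key}
m(P_s)+s\,\Phi(\nu(P_s))\le\frac1\pi\int_\R m(P_{iy})\,\frac{s\,\dd y}{s^2+y^2}.
\end{equation}
\end{prop}

\begin{proof}
Factor $P_\zeta$ as in \eqref{eq:factor}, with leading coefficient $\beta(\zeta)$ and roots $z_l(\zeta)$. The integers $j_0$ and $d$ do not depend on $\zeta$. Write $n=\nu(P_s)=j_0+k$, and with this fixed $k$ define
\[
\ell(\zeta)=\log|\beta(\zeta)|+\sum_{l>k}\log|z_l(\zeta)| .
\]
This function is continuous. It is also subharmonic. Indeed, the first term is harmonic, and the sum is the logarithm of the spectral radius of the $(d-k)$-th exterior power of the companion matrix of $\prod_l(z-z_l(\zeta))$. By Vesentini's theorem \cite[Theorem 6.4.2]{Ran}, the logarithm of the spectral radius of a holomorphic matrix function is subharmonic.

By \eqref{eq:jensen}, for all $\zeta\in\C$ and $x\in\R$,
\begin{equation}\label{eq:ell}
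\ell(\zeta)+nx\le m\big(P_\zeta(e^x\,\cdot)\big),
\end{equation}
with equality when $\zeta=s$ and $x=0$. Since $\Phi$ is convex, there is a real $\alpha$ such that $\Phi(j)\ge\Phi(n)+\alpha(j-n)$ for all $j$. If $u=\re\zeta\ge0$ and $|z|=e^{\alpha u}$, then
\[
|P_\zeta(z)|\le\sum_j|c_j|e^{u(\alpha j-\Phi(j))}\le e^{u(\alpha n-\Phi(n))}\sum_j|c_j| .
\]
Taking $x=\alpha u$ in \eqref{eq:ell}, we see that the subharmonic function
\[
v(\zeta)=\ell(\zeta)+\Phi(n)\re\zeta
\]
is bounded above by $\log\sum|c_j|$ in the closed right half-plane. Therefore $v(s)$ is at most the Poisson integral of the boundary values of $v$. Finally, \eqref{eq:ell} with $x=0$ gives $v(iy)\le m(P_{iy})$ and $v(s)=m(P_s)+s\Phi(n)$.
\end{proof}

The upper bound $m(P_{iy})\le\log\sum|c_j|$ justifies Fubini's theorem whenever we average \eqref{eq:key} below.

\section{Convex domination - proof of Theorems \ref{thm:main}, \ref{thm:loop} and \ref{thm:stein}}

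\subsection{Proof of Theorem \ref{thm:loop}}

Put $p_j=\E|c_j|^2$. By Parseval's identity, $\sum p_j=1$.

\subsubsection{Finite sums}
Let $F=P$ be a Laurent polynomial, and put $K_\zeta(z)=\E|P_\zeta(z)|^2$. Since $P_\zeta(z)$ has the law of $\sqrt{K_\zeta(z)}\,\xi$,
\[
\E\,m(P_\zeta)=\E\log|\xi|+\tfrac12m(K_\zeta).
\]
Whatever the correlations between the coefficients, Parseval's identity gives
\begin{equation}\label{eq:pars}
\frac1{2\pi}\int_0^{2\pi}K_\zeta(e^{i\theta})\,\dd\theta=\sum_jp_je^{-2\Phi(j)\re\zeta}.
\end{equation}
For $\zeta=iy$ the right side equals $1$, so $m(K_{iy})\le0$ by concavity of the logarithm. Taking expectations in \eqref{eq:key}, we obtain
\[
\E\,\Phi(\nu(P_s))\le-\frac{m(K_s)}{2s}.
\]
Let $s\downarrow0$. The variables $\nu(P_s)$ are uniformly bounded and converge almost surely to $\wind P$. Since $K_0\equiv1$, we have $\log K_s=K_s-1+O(s^2)$ uniformly on $\T$. By \eqref{eq:pars}, the right side tends to $\sum p_j\Phi(j)$, as required.

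\subsubsection{The general case}
We need an approximation which preserves the unit variance. Put
\[
S_N(z)=\sum_{|j|\le N}c_jz^j,\qquad\varepsilon_N=\sum_{|j|>N}\sqrt{p_j}.
\]
Then $N\varepsilon_N\to0$, and the standard deviation of $S_N(z)$ differs from $1$ by at most $\varepsilon_N$. Hence $1-(1+\varepsilon_N)^{-2}\E|S_N|^2$ is a trigonometric polynomial of degree at most $2N$ with values in $[0,4\varepsilon_N]$. By the Fej\'er--Riesz theorem it equals $|Q_N|^2$ on $\T$, for a polynomial $Q_N$ of degree at most $2N$. With $\xi$ independent of $F$, the loops
\[
F_N=(1+\varepsilon_N)^{-1}S_N+\xi Q_N
\]
have unit variance and almost surely converge uniformly to $F$. The variance of the $j$-th coefficient of $F_N$ is $(1+\varepsilon_N)^{-2}p_j\mathbf 1_{\{|j|\le N\}}+|\widehat Q_N(j)|^2$, and
\[
\sum_j(1+|j|)|\widehat Q_N(j)|^2\le4(2N+1)\varepsilon_N\to0 .
\]
Lemma \ref{lem:limit} completes the proof.\qed

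\subsection{Proof of Theorem \ref{thm:main}}

The domination follows from the argument principle and Theorem \ref{thm:loop}, applied to $F(z)=f(rz)/\sqrt{G(r^2)}$. The case of one term is trivial. If only $a_j$ and $a_k$ are non-zero, then by Rouch\'e's theorem $n_f(r)\in\{j,k\}$ almost surely, and
\[
\Pp[n_f(r)=j]=\Pp\big[p_j(r)|\xi_j|^2>p_k(r)|\xi_k|^2\big]=p_j(r).
\]

Suppose now that there are at least three terms, and that $\E\,\Phi(n_f(r))=\E\,\Phi(X_r)<\infty$ for a strictly convex $\Phi$. On the non-negative integers, $\Phi$ is an affine function plus $\sum_{k\ge1}d_k(x-k)_+$, with all $d_k>0$. Hence $\E(n_f(r)-k)_+=\E(X_r-k)_+$ for every $k$, and the two laws coincide. On the other hand, the variance formula of \cite[p.~195]{Kahane} (see also \cite[Appendix A]{KN}) can be written as
\[
\Var n_f(r)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\big|\E[(X_r-\E X_r)e^{i\theta X_r}]\big|^2}{1-|\E e^{i\theta X_r}|^2}\,\dd\theta .
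\]
By the Cauchy--Schwarz inequality the integrand is at most $\Var X_r$, with equality only if $e^{i\theta X_r}$ is an affine function of $X_r$. This fails for small $\theta\ne0$, since three distinct points of $\T$ are not collinear. So $\Var n_f(r)<\Var X_r$, a contradiction.\qed

Corollary \ref{cor:moments} is obtained by taking $\Phi(x)=|x-a(r^2)|^p$ and $\Phi(x)=s^x$.

\subsection{Proof of Corollary \ref{cor:gaf}}

The map $\varphi$ extends analytically across $\T$, and $\log K(\varphi,\varphi)$ is real analytic on $\T$. Thus $O$ is analytic and zero free near $\overline\D$. The function $(f\circ\varphi)/O$ is a Gaussian loop of unit variance with winding number $n_f(D)$, and the first assertion follows.

For \eqref{eq:length}, let $\gamma(\theta)$ be a smooth, positively oriented, $2\pi$-periodic parametrization of $\partial D$. Consider the loop
\[
F(\theta)=e^{i\psi(\theta)}\frac{f(\gamma(\theta))}{\sqrt{K(\gamma(\theta),\gamma(\theta))}},
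\]
where $\psi$ is real, smooth and periodic. Its winding number is again $n_f(D)$. The function $\E[F'\overline F]$ is purely imaginary, and $\psi$ contributes $i\psi'$ to it, so we may choose $\psi$ to make it constant. A direct computation gives
\[
\E|F'|^2-\big|\E[F'\overline F]\big|^2=\pi\rho(\gamma)|\gamma'|^2 .
\]
By Theorem \ref{thm:loop} and Parseval's identity, $\Var n_f(D)\le\frac12\int_0^{2\pi}\rho(\gamma)|\gamma'|^2\,\dd\theta$. Choose $\gamma$ so that $(\rho(\gamma)+\varepsilon)|\gamma'|^2$ is constant, and let $\varepsilon\downarrow0$.\qed

\subsection{Proof of Theorem \ref{thm:stein}}

By conditioning and scaling we may assume that the $\alpha_j$ are deterministic and $r=1$. Put $f_j(z)=f(z)-\omega_j\alpha_jz^j$. This series has at least two non-zero terms, so the law of $|f_j(1)|$ has no atoms.

Fix $k$ with $\alpha_k>0$. Almost surely the real analytic function $|f_k|^2-\alpha_k^2$ is not identically zero on $\T$, so it has finitely many zeros there. Given $f_k$, only finitely many values of $\omega_k$ produce a zero of $f$ on $\T$. Hence almost surely there is no such zero.

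First let $f=P$ be a polynomial. With $j$ running over the indices for which $\alpha_j>0$, define
\[
\mathcal R(x)=\E\log\Big|\sum_je^{x_j}\omega_j\Big| .
\]
Integrating out one phase gives $\mathcal R(x)=\E\max\{x_j,\log|\sum_{l\ne j}e^{x_l}\omega_l|\}$. By the absence of atoms, $\mathcal R$ is $C^1$, and its gradient at $x^0=(\log\alpha_j)_j$ is $(w_j)_j$. Adding $t$ to every coordinate adds $t$ to $\mathcal R$, so $\sum w_j=1$. Since $P_{iy}$ has the same law as $P$, inequality \eqref{eq:key} yields
\[
\E\,\Phi(\nu(P_s))\le\frac{\mathcal R(x^0)-\mathcal R\big(x^0-s(\Phi(j))_j\big)}s .
\]
Letting $s\downarrow0$, we get $\E\,\Phi(n_f(1))\le\sum\Phi(j)w_j$ for every convex $\Phi$.

In general, let $w_j^{(N)}$ be the weights of the $N$-th partial sum. By the absence of atoms, $w_j^{(N)}\to w_j$. Also $w_j^{(N)}\le\alpha_j/\alpha_k$ for $N\ge k$, because $\Pp[|\alpha_k\omega_k+z|<t]\le t/\alpha_k$ for all $z\in\C$ and $t>0$. As $\sum j\alpha_j<\infty$, dominated convergence shows that $\sum w_j=1$ and that Lemma \ref{lem:limit} applies.\qed

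\section{Concentration - proof of Theorem \ref{thm:bern}}

We replace the coefficients by Brownian motions and stop shortly before time $1$. Up to that time, the conditional expectation of the number of zeros is a martingale whose quadratic variation we can estimate. Over the remaining time we use Jensen's formula.

\subsection{Reductions}

We will find $\lambda\le C\kappa$ such that
\begin{equation}\label{eq:goal}
\E\exp\bigg(\frac{\delta\,(n_f(r)-a(r^2))}{3\lambda\sigma}\bigg)\le\exp\Big(\frac{C\delta^2}\lambda\Big),\qquad0<|\delta|\le\tfrac1{20}.
\end{equation}
The theorem then follows from Markov's inequality, with $|\delta|=\min\{x/(6C),1/20\}$.

Write $p_j=p_j(r)$ and $Y_j=(j-a(r^2))/\sigma$. Passing to long partial sums and using Fatou's lemma, it suffices to prove \eqref{eq:goal} for polynomials with
\[
\sum_jp_je^{|Y_j|}\le3,\qquad\max_jp_je^{|Y_j|}\le2\kappa .
\]
Fix $\delta$ and put
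\[
r'=re^{\delta/\sigma},\qquad q_j=p_j(r'),\qquad\bar y=\frac{a(r'^2)-a(r^2)}\sigma,\qquad y_j=Y_j-\bar y .
\]
We have $q_j=p_je^{2\delta Y_j}/\Lambda$, where $\Lambda=\sum p_je^{2\delta Y_j}\ge1$ because $\sum p_jY_j=0$. Consequently
\begin{equation}\label{eq:ybar}
|\bar y|=\Lambda^{-1}\Big|\sum_jp_jY_j(e^{2\delta Y_j}-1)\Big|\le C|\delta|,
\end{equation}
and $q_j(1+y_j^2)^2\le Cp_je^{|Y_j|}$. Thus, if $C_0\ge2$ is a large absolute constant and $\lambda=C_0\kappa$, then
\begin{equation}\label{eq:hyp}
\sum_jq_jy_j=0,\quad\sum_jq_j(1+y_j^2)^2\le C_0,\quad q_j(1+y_j^2)^2\le\lambda,\quad p_j\le\lambda .
\end{equation}

We write $\fint$ for the average over $x\in[0,2\pi\sigma]$. The functions $e_j(x)=e^{iy_jx}$, $j\in\Z$, form an orthonormal basis for this average. The following decoupling inequality is proved in Appendix \ref{app}.

\begin{lem}\label{lem:BL}
Let $H=\sum\sqrt{h_j}\,\xi_je_j$ be a finite sum with $\sum h_j=1$ and $0\le h_j\le\lambda$. Let $\psi:[0,2\pi\sigma]\times\C\to[-\infty,\infty]$ be continuous, with $\sup_x\E e^{|\psi(x,\xi)|}<\infty$. Then
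\[
\E\exp\Big(\frac1\lambda\fint\psi(x,H(x))\Big)\le\exp\Big(\frac1\lambda\fint\log\E e^{\psi(x,\xi)}\Big).
\]
\end{lem}

Let $B_j$ be independent complex Brownian motions with $\E|B_j(t)|^2=t$ and $B_j(1)=\xi_j$, and let $\mathcal F_t$ be their filtration. Throughout this section
\[
s=1-t,\qquad s_0=|\delta|^{16/7},\qquad t_0=1-s_0\ge\tfrac12 .
\]

\subsection{The martingale}

Put
\[
F_t(x)=\sum_j\sqrt{q_j}\,B_j(t)e_j(x),\qquad M_t=\frac1\sigma\,\E\big[n_f(r')-a(r'^2)\,\big|\,\mathcal F_t\big].
\]
Primes on $F$ denote derivatives in $x\in\R$. By the argument principle, $M_1=\fint\im(F_1'/F_1)$. Since $\sum q_jy_j=0$, the increments $F_1(x)-F_t(x)$ and $F_1'(x)-F_t'(x)$ are independent. Therefore, for $t<1$,
\[
M_t=\fint\im\big(g_s(F_t)F_t'\big),\qquad g_s(w)\coloneqq\E\frac1{w+\sqrt s\,\xi}=\frac{1-e^{-|w|^2/s}}w .
\]
In particular $M_0=0$. The function $g_s$ is smooth, and $\partial_{\bar w}g_s=s^{-1}e^{-|w|^2/s}$.

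Put $L=s^{-1/12}\ge1$, and define the $2\pi\sigma$-periodic functions
\[
W=e^{-|F_t|^2/s},\qquad V=(|F_t'|-L)_++(|F_t''|-L)_+ .
\]
Let $A_s=\fint(W+V)$.

\begin{claim}\label{clm:qv}
The quadratic variation of $M$ satisfies $\frac{\dd}{\dd t}[M]_t\le12\lambda s^{-15/8}A_s$ for $t<1$.
\end{claim}

\begin{proof}
Write $F=F_t$ and $g=g_s$. If $U$ is a linear combination of the $e_j$, then the derivative of $\fint\im(g(F)F')$ in the direction $U$ is
\[
\fint\im\big(\partial_wg\,UF'+\partial_{\bar w}g\,\overline UF'+g\,U'\big)=\frac2s\fint W\im(\overline UF').
\]
Here we integrated the last term by parts, using that $g(F)U$ is periodic. Let $\phi=WF'$ and $\hat\phi(j)=\fint\phi\,\overline{e_j}$. Since $M$ is a martingale, It\^o's formula gives
\[
\dd M_t=\frac2s\im\sum_j\sqrt{q_j}\,\hat\phi(j)\,\dd\overline{B_j},\qquad\frac{\dd[M]_t}{\dd t}=\frac2{s^2}\sum_jq_j|\hat\phi(j)|^2 .
\]
Let $k(x)=\frac12e^{-|x|}$, and let $*$ denote convolution on $\R$. Then $k*e_j=e_j/(1+y_j^2)$. By \eqref{eq:hyp} and Parseval's identity,
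\begin{equation}\label{eq:qvZ}
\frac{\dd[M]_t}{\dd t}\le\frac{2\lambda}{s^2}\fint|k*\phi|^2\le\frac{2\lambda}{s^2}\fint Z^2,\qquad Z\coloneqq k*|\phi| .
\end{equation}

We bound $Z$ in two ways. First, $|\phi|\le LW+V$, so
\begin{equation}\label{eq:Z1}
Z\le L\,k*(W+V).
\end{equation}
Next, let $u$ be the real or the imaginary part of $F$, and let $\Gamma(u)=\int_0^ue^{-v^2/s}\,\dd v$. Since $|\Gamma|\le\sqrt s$ and $|k'|=k$, integration by parts gives
\[
k*\big(e^{-u^2/s}u'^2\big)=k'*\big(\Gamma(u)u'\big)-k*\big(\Gamma(u)u''\big)\le\sqrt s\;k*(|u'|+|u''|).
\]
We have $Z^2\le k*(W^2|F'|^2)$ and $W^2\le e^{-u^2/s}$. Adding the estimates for the two choices of $u$, we get
\begin{equation}\label{eq:Z2}
Z^2\le2\sqrt s\;k*(|F'|+|F''|)\le2\sqrt s\,(2L+k*V).
\end{equation}
At points where $k*V>L$, this gives $Z^2\le6\sqrt s\;k*V$. At all other points it gives $Z\le\sqrt{6L}\,s^{1/4}$, which we multiply by \eqref{eq:Z1}. As $L^{3/2}s^{1/4}=s^{1/8}$, in both cases
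\[
Z^2\le6s^{1/8}\,k*(W+V).
\]
Convolution with $k$ preserves the mean of a periodic function, so the claim follows from \eqref{eq:qvZ}.
\end{proof}

\begin{claim}\label{clm:A}
For $0\le\beta\le240$ and $0<s\le1$, we have $\E\exp(\beta A_s/\lambda)\le\exp(C\beta s/\lambda)$.
\end{claim}

\begin{proof}
By H\"older's inequality it suffices to treat each of the three summands of $W+V$, with $3\beta$ in place of $\beta$. For $W$ we apply Lemma \ref{lem:BL} with $h_j=q_j$, and use
\[
\log\E\exp\big(3\beta e^{-t|\xi|^2/s}\big)\le C\beta\,\E e^{-t|\xi|^2/s}=C\beta s .
\]
By \eqref{eq:hyp}, each of $F_t'$ and $F_t''$ has independent Gaussian coefficients whose variances are at most $\lambda$ and sum to at most $C_0$. Add finitely many independent terms at unused frequencies, each of variance at most $\lambda$, to make the total variance exactly $C_0$. Since $w\mapsto(|w|-L)_+$ is convex, Jensen's inequality shows that this can only increase the exponential moment. The resulting function has the law of $\sqrt{C_0}\,H$, with $H$ as in Lemma \ref{lem:BL}. It remains to note that
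\[
\log\E\exp\big(3\beta(\sqrt{C_0}\,|\xi|-L)_+\big)\le C\beta L^{-12}=C\beta s .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:mart}
We have $\E\exp(\delta M_{t_0}/\lambda)\le\exp(C\delta^2/\lambda)$.
\end{lem}

\begin{proof}
Consider the probability measure $\tau(\dd s)=\Omega^{-1}(s+\delta^2)s^{-15/8}\,\dd s$ on $[s_0,1]$. By the choice of $s_0$, the normalizing constant satisfies $\Omega\le8+\frac87\delta^2s_0^{-7/8}<10$. Claim \ref{clm:qv} gives
\[
\frac{2\delta^2}{\lambda^2}[M]_{t_0}\le\int\frac{\beta(s)A_s}\lambda\,\tau(\dd s),\qquad\beta(s)=\frac{24\,\Omega\,\delta^2}{s+\delta^2}.
\]
Here $\beta(s)\le240$ and $s\beta(s)\le240\delta^2$. By Jensen's inequality and Claim \ref{clm:A},
\[
\E\exp\big(2\delta^2\lambda^{-2}[M]_{t_0}\big)\le\exp(C\delta^2/\lambda).
\]
For real $u$ the process $\exp(2uM_t-2u^2[M]_t)$ is a supermartingale. The Cauchy--Schwarz inequality therefore gives $\E e^{uM_{t_0}}\le(\E e^{2u^2[M]_{t_0}})^{1/2}$. Take $u=\delta/\lambda$.
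\end{proof}

\subsection{The last increment}

For $\varrho\in\{r,r'\}$ put
\[
J(\varrho)=m\big(f(\varrho\,\cdot)\big),\qquad\mathcal E(\varrho)=J(\varrho)-\E[J(\varrho)\mid\mathcal F_{t_0}].
\]

\begin{lem}\label{lem:last}
For both radii and both signs, $\E\exp(\pm\mathcal E(\varrho)/\lambda)\le\exp(C\delta^2/\lambda)$.
\end{lem}

\begin{proof}
We treat $r'$; for $r$, replace $q_j$ by $p_j$ in the definition of $F_t$. Write $F_1=\sqrt{s_0}\,(v+H)$, where $v=F_{t_0}/\sqrt{s_0}$. Then $H$ is independent of $\mathcal F_{t_0}$ and satisfies the assumptions of Lemma \ref{lem:BL}. Moreover,
\[
\mathcal E(r')=\fint\psi(x,H(x)),\qquad\psi(x,w)=\log|v(x)+w|-\E_\xi\log|v(x)+\xi|,
\]
where $\E_\xi$ averages over $\xi$ alone. The two numbers $\log\E_\xi e^{\pm\psi(x,\xi)}$ are non-negative, and their sum is $\chi(v(x))$, where
\[
\chi(z)\coloneqq\log\big(\E|z+\xi|\cdot\E|z+\xi|^{-1}\big)\le\frac C{1+|z|^2}.
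\]
To check this bound, note that $\chi$ is locally bounded, and that $\E|1+\xi/z|^{\pm1}=1+O(|z|^{-2})$ as $z\to\infty$. The latter follows from Taylor's formula on $\{|\xi|\le|z|/2\}$, where the linear term has mean zero; the complement contributes $O(e^{-c|z|^2})$.

We apply Lemma \ref{lem:BL} twice, first conditionally on $\mathcal F_{t_0}$, and then to $F_{t_0}/\sqrt{t_0}$. This gives
\[
\log\E e^{\pm\mathcal E(r')/\lambda}\le\log\E\exp\Big(\frac1\lambda\fint\frac C{1+|v|^2}\Big)\le\frac C\lambda\,\E\frac1{1+t_0|\xi|^2/s_0}\le\frac C\lambda\,s_0\log\frac1{s_0}.
\]
Since $16/7>2$, the last expression is at most $C\delta^2/\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bern}}

For either sign of $\delta$, Jensen's formula gives
\[
\frac\delta\sigma\,n_f(r)\le J(r')-J(r)\le\frac\delta\sigma\,n_f(r').
\]
We combine the first inequality with the conditional expectation of the second, given $\mathcal F_{t_0}$. The result is
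\[
\frac\delta\sigma\big(n_f(r)-a(r^2)\big)\le\delta\bar y+\delta M_{t_0}+\mathcal E(r')-\mathcal E(r).
\]
Divide by $3\lambda$, exponentiate, and apply H\"older's inequality. Then \eqref{eq:ybar} and Lemmas \ref{lem:mart} and \ref{lem:last} give \eqref{eq:goal}.\qed

\subsection{Proof of Corollary \ref{cor:logc}}

The sequence $p_j=p_j(r)$ is log-concave. Let $\mu=p_N$ be its maximum, and let $l=\lceil2/\mu\rceil$. By unimodality, $p_{N\pm l}\le1/l\le\mu/2$. Log-concavity then gives
\[
p_j\le2\mu\,e^{-c\mu|j-N|}\qquad\text{for all }j .
\]
Hence $|a(r^2)-N|\le C/\mu$. For a large absolute constant $C$, Theorem \ref{thm:bern} therefore applies with $\sigma=C/\mu$, and $\kappa\le C\mu$. It bounds the probability in question by $2\exp(-c\min\{\mu t^2,t\})$. Finally, Chebyshev's inequality for $X_r$ gives $\frac34\le\mu\,\big(4\sqrt{b(r^2)}+1\big)$.\qed

\section{Examples}\label{sec:ex}

\subsection{The invariant models}

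For the Gaussian Entire Function, $G(z)=e^z$, Theorem \ref{thm:main} states that $n_f(r)\preceq\mathrm{Poisson}(r^2)$ at every radius. For $G(z)=(1+z)^N$ the dominating law is binomial, and for $G(z)=(1-z)^{-L}$ it is negative binomial. Corollary \ref{cor:logc} applies to all three, in the last case when $L\ge1$. For $G(z)=e^z$ it gives
\[
\Pp\big[|n_f(r)-r^2|\ge r^\alpha\big]\le2\exp(-c\,r^{2\alpha-1}),\qquad\tfrac12\le\alpha\le1,\quad r\ge1 .
\]
In this range, the upper bound of \cite{NSV} is $\exp(-r^{2\alpha-1-\varepsilon})$, and the lower bound proved there shows that the power $2\alpha-1$ is optimal. For $\alpha>1$ the estimates of \cite{NSV} are stronger than ours.

\subsection{Series with gaps}

Let $G(z)=\exp(z^d)$, where $d$ is a positive integer, and let $r\ge1$. Then $X_r/d$ is Poisson with mean $r^{2d}$, and we may take $\sigma\asymp dr^d$ and $\kappa\asymp r^{-d}$. Since $n_f(r)/d$ is the zero count of the Gaussian Entire Function at radius $r^d$, we have, uniformly in $d$,
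\[
\Var n_f(r)\asymp d^2r^d\asymp\kappa\sigma^2 .
\]
Here $b(r^2)=d^2r^{2d}$. Thus Theorem \ref{thm:bern} has the correct variance factor throughout the range between $\sqrt b$ and $b$.

\subsection{The total number of zeros in the unit disk}

Suppose that $\sum a_j^2<\infty$, and let $N_f$ be the number of zeros of $f$ in $\D$. Letting $r\uparrow1$ in Theorem \ref{thm:main}, we find that
\[
\E N_f^{\,p}\le\frac{\sum j^pa_j^2}{\sum a_j^2},\qquad p\ge1 .
\]

\subsection{Deterministic curves}

Let $\gamma:\T\to\C$ be continuous, and let $\Phi\ge0$ be convex with $\Phi(0)=0$. Then, with $\dd A$ denoting area,
\begin{equation}\label{eq:iso}
\frac1\pi\int_{\C\setminus\gamma(\T)}\Phi\big(\wind(\gamma-w)\big)\,\dd A(w)\le\sum_{j\in\Z}\Phi(j)\,|\hat\gamma(j)|^2 .
\end{equation}
Indeed, let $P=\sum c_jz^j$ be a Fej\'er mean of $\gamma$, and let $T>\sum|c_j|$. For $|z|\le T$ we have $\frac1\pi\int_{|w|<T}\log|z-w|\,\dd A(w)=\frac12|z|^2+\mathrm{const}$. Applying \eqref{eq:key} to $P-w$ and integrating in $w$, we get
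\[
\frac1\pi\int_{|w|<T}\Phi\big(\nu(P_s-w)\big)\,\dd A(w)\le\sum_j|c_j|^2\,\frac{1-e^{-2s\Phi(j)}}{2s}\le\sum_j\Phi(j)|\hat\gamma(j)|^2 .
\]
Fatou's lemma, as $s\downarrow0$ and then $P\to\gamma$, gives \eqref{eq:iso}.

For $\Phi(x)=x^2$ and a curve of constant speed, \eqref{eq:iso} is the planar Banchoff--Pohl isoperimetric inequality \cite{BP}. For $\Phi(x)=(x-1)_+$ and $\gamma$ analytic in $\overline\D$, it is the Alexander--Taylor--Ullman inequality \cite{ATU}, which is a case of Putnam's inequality for hyponormal operators. In this sense Theorem \ref{thm:loop} is a Gaussian isoperimetric inequality for winding numbers.

\appendix

\section{The decoupling inequality}\label{app}

Lemma \ref{lem:BL} is a continuous version of the Gaussian inequalities in \cite{KLS,CDP}. We include the standard heat flow argument.

\begin{proof}[Proof of Lemma \ref{lem:BL}]
By truncation and Fatou's lemma we may assume that $\psi$ is bounded. The function
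\[
U(t,x,w)=\log\E\exp\psi\big(x,w+\sqrt{1-t}\,\xi\big)
\]
satisfies $\partial_tU+\partial_w\partial_{\bar w}U=-|\partial_wU|^2$ for $t<1$. Put
\[
H_t=\sum_j\sqrt{h_j}\,B_j(t)e_j,\qquad S_t=\frac1\lambda\fint U(t,x,H_t(x)).
\]
By It\^o's formula, $\dd S_t=\dd N_t-\lambda^{-1}\fint|\partial_wU|^2\,\dd t$, where $N$ is a local martingale. Bessel's inequality gives
\[
\frac{\dd[N]_t}{\dd t}=\frac2{\lambda^2}\sum_jh_j\Big|\fint e_j\,\partial_wU\Big|^2\le\frac2\lambda\fint|\partial_wU|^2 .
\]
Hence $e^{S_t}$ is a bounded supermartingale, and $\E e^{S_1}\le e^{S_0}$. This is the required inequality.
\end{proof}

\end{document}
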